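\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\newtheorem*{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fac}[thm]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Open surfaces with nonfree fundamental groups]{Open surfaces with nonfree fundamental groups: \\ from iterated twists to the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental group of a noncompact metrizable surface is free. We show in $\mathsf{ZFC}$ that this classical theorem fails without metrizability, even for planar surfaces, and that a noncompact surface can have nonzero second integral cohomology. We then determine how far below $\aleph_\omega$ the failure can be postponed. For each $n\geq 1$ we define a surface whose fundamental group has only free subgroups of size less than $\aleph_n$, and is itself free if and only if $2^{\aleph_0}<\aleph_n$. In particular, the Continuum Hypothesis is equivalent to the freeness of the fundamental group of one specific surface. All the examples are assembled from self-embeddings of a strip, obtained by composing infinitely many overlapping twists.
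\end{abstract}

\subjclass[2020]{57K20, 57M05, 20E05, 03E75}

\keywords{nonmetrizable surface, fundamental group, almost free group, almost disjoint family, Continuum Hypothesis, Whitehead problem}

\maketitle

\tableofcontents

\section{Introduction}

In 1931, Ingebrigt Johansson proved that the fundamental group of a noncompact triangulable surface is free \cite{Joh}; see also \cite{AS}. Behind this fact lies a geometric one, which Whitehead later established in every dimension: a connected noncompact triangulated $d$-manifold has the homotopy type of a complex of dimension less than $d$ \cite{Whi}. In particular its cohomology vanishes in degree $d$.

By Rad\'o's theorem, the triangulable surfaces are exactly the metrizable ones. The paper proving this also records Pr\"ufer's example of a surface which is not metrizable \cite{Rad}, and such surfaces now have a substantial theory \cite{Nyi,Gau}. Classical theorems which concern only compact sets tend to survive in that theory; the Schoenflies theorem is an example \cite{GG}. Global theorems may not. A surface need not have the homotopy type of any CW complex, for instance \cite{Gab}. Between these two kinds of statement lies the following question, which to our knowledge has remained open:
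\begin{center}
\emph{Is the fundamental group of every noncompact surface free?}
\end{center}
Here and below, a \emph{surface} is a connected Hausdorff space locally homeomorphic to $\R^2$, and noncompact surfaces are called \emph{open}.

There are two reasons to expect a positive answer. The first is that the familiar examples conform to it. The fundamental group of the separable version of Pr\"ufer's surface, for example, is uncountable, but it is free \cite{CR,Gab}. The second is that Johansson's theorem already implies that all countable subgroups of the fundamental group of an open surface are free. Nonfree groups with this property were constructed by Higman \cite{Hig}, using relations which hold in an infinite chain. To impose relations on a space, however, one ordinarily attaches discs along curves, and a surface has no room for these.

The answer is nevertheless negative.

\begin{theorem}
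There is a planar surface whose fundamental group is not free. There is an orientable open surface $M$ with $\Ho^2(M;\Z)\neq 0$.
\end{theorem}

Call a group \emph{$\kappa$-free} if all its subgroups of cardinality less than $\kappa$ are free. The groups just mentioned are necessarily $\aleph_1$-free, and it is natural to ask how much freer they could be. Below $\aleph_\omega$, the size of the continuum is the only constraint.

\begin{theorem}
For each $n\geq 1$ there is an explicitly defined orientable open surface $M_n$ such that $\pi_1(M_n)$ is $\aleph_n$-free and the following are equivalent:
\begin{enumerate}
\item $\pi_1(M_n)$ is a free group.
\item $\Ho_1(M_n;\Z)$ is a free abelian group.
\item $2^{\aleph_0}<\aleph_n$.
\end{enumerate}
\end{theorem}

Thus $\pi_1(M_2)$ is free if and only if the Continuum Hypothesis holds. We show as well that Whitehead's problem on abelian groups remains undecidable when restricted to the homology groups of surfaces.

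The algebra and combinatorics in these theorems have well-known antecedents. Nonfree $\aleph_n$-free abelian groups go back to Griffith, Hill, and Eklof \cite{Gri,Hil,Ekl}, and their nonabelian counterparts to Mekler \cite{Mek}. The translation between freeness of groups and transversals of families of countable sets is due to Shelah \cite{Sh85}, and the particular families underlying the surfaces $M_n$ are of the kind used in \cite{Sh07}; the general reference is \cite{EM}. The threshold $\aleph_n$ comes from the decomposition theorem of Sierpi\'nski and Kuratowski \cite{Sie,Kur}. What is new here is the realization of these patterns in dimension two. For this we use an infinite product of overlapping twists, in the spirit of the wild arcs of Fox and Artin \cite{FA}, together with Pr\"ufer's device of attaching continuum many pieces at distinct ideal boundary points.

The paper is arranged as follows. Section \ref{background} collects the facts we need about surfaces, gluing, and almost disjoint families. In Section \ref{strips} we construct two self-embeddings of a strip, one with punctures and one with handles, and compute their effect on fundamental groups. The first yields the planar example in Section \ref{planar}. In Section \ref{families} we use the second to attach a surface to every connected almost disjoint family of size at most $2^{\aleph_0}$, and we determine exactly when its fundamental group is free. Section \ref{applications} applies this criterion to particular families, and Section \ref{conclusion} lists some questions. An appendix recalls the proof of the Sierpi\'nski--Kuratowski theorem.

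A reader who wants only one counterexample may read Sections \ref{gluing}, \ref{twists}, \ref{punctured}, and \ref{planar}. These use no set theory beyond the uncountability of $\R$.

\section{Background and conventions}\label{background}

Homology and cohomology are singular, with coefficients in $\Z$ unless otherwise indicated. We write $[g,h]$ for $ghg^{-1}h^{-1}$, and $\omega$ for the set of nonnegative integers.

\subsection{Surfaces and their groups}

A surface is \emph{planar} if each of its compact subsets has a neighborhood which embeds in $\R^2$. We begin with the two standard constraints on the groups under discussion.

\begin{prop}\label{constraints}
If $M$ is an open surface, then $\pi_1(M)$ is $\aleph_1$-free and has cardinality at most $2^{\aleph_0}$.
\end{prop}

\begin{proof}
Given a countable subgroup, choose a connected Lindel\"of open $V_0\subseteq M$ containing loops which represent its elements. Given $V_j$, the group $\pi_1(V_j)$ is countable, so we may choose a connected Lindel\"of open $V_{j+1}\supseteq V_j$ in which the kernel of $\pi_1(V_j)\to\pi_1(M)$ dies. The union $V$ of these sets is a metrizable surface, and it is noncompact because $M$ is connected and noncompact. The free group $\pi_1(V)$ injects into $\pi_1(M)$, and its image contains the given subgroup.

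Every surface has cardinality $2^{\aleph_0}$ \cite{Nyi}, and a loop is determined by its values at the rationals. This gives the second assertion.
\end{proof}

We will use the following form of the Dehn--Nielsen--Baer theorem; see \cite[Chapter 5]{ZVC}.

\begin{fac}\label{dnb}
Let $\Sigma$ be a compact orientable bordered surface with one boundary component and with basepoint on the boundary. Every automorphism of $\pi_1(\Sigma)$ fixing the class of the boundary loop is induced by a homeomorphism which is the identity near the boundary.
\end{fac}

\subsection{Gluing along open sets}\label{gluing}

Let $B$ be a disjoint union of surfaces. For each $\eta$ in an index set $\Lambda$, let $N_\eta$ be a surface, let $U_\eta\subseteq N_\eta$ be open, and let $e_\eta:U_\eta\to B$ be an open embedding. Let $M$ be the quotient of $B\sqcup\coprod_\eta N_\eta$ which identifies each $v\in U_\eta$ with $e_\eta(v)$. Then $B$ and the $N_\eta$ embed as open subsets of $M$. Viewing them so, we have $N_\eta\cap B=U_\eta$, and $N_\eta\cap N_\zeta\subseteq B$ for $\eta\neq\zeta$. In particular $M$ is locally homeomorphic to $\R^2$.

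\begin{defin}
A sequence $(v_j)$ in $B$ \emph{escapes through $\eta$} if it lies in $e_\eta(U_\eta)$ and the sequence $(e_\eta^{-1}(v_j))$ converges in $N_\eta$ to a point outside $U_\eta$.
\end{defin}

\begin{lem}\label{hausdorff}
Suppose that no escaping sequence converges in $B$, and that no sequence escapes through two different indices. Then $M$ is Hausdorff.
\end{lem}

\begin{proof}
If not, then by first countability some sequence has distinct limits $u$ and $u'$. These are not both in $B$, so we may assume that $u\in N_\eta\setminus B$; then $u'\notin N_\eta$. If $u'\in B$, a tail of the sequence escapes through $\eta$ and converges in $B$. Otherwise $u'\in N_\zeta\setminus B$ for some $\zeta\neq\eta$. A tail of the sequence then lies in $N_\eta\cap N_\zeta\subseteq B$ and escapes through both $\eta$ and $\zeta$.
\end{proof}

To compute with $M$, we replace identifications by cylinders. Let $Z$ be obtained from $B\sqcup\coprod_\eta N_\eta$ by attaching $U_\eta\times[0,1]$ for each $\eta$, along $e_\eta$ at one end and along the inclusion into $N_\eta$ at the other. Collapsing the cylinders defines a map $c:Z\to M$.

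\begin{lem}\label{cylinders}
The map $c$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}
We apply McCord's theorem \cite[Theorem 6]{McC}. It states that $c$ is a weak equivalence if $M$ has an open cover such that the intersection of any two members is a union of members, and such that $c^{-1}(V)\to V$ is a weak equivalence for each member $V$.

Take the cover consisting of the sets $N_\eta$ and all open subsets of $B$. For open $V\subseteq B$, sliding along the cylinders deformation retracts $c^{-1}(V)$ onto the copy of $V$ in $B$. For $V=N_\eta$, first slide the portions of the cylinders of index $\zeta\neq\eta$ into $e_\eta(U_\eta)$, and then slide $U_\eta\times[0,1]$ into $N_\eta$. In each case $c$ maps the retract homeomorphically onto $V$.
\end{proof}

\subsection{Almost disjoint families}

By an \emph{almost disjoint family} we mean an indexed family $\A=(A_\eta)_{\eta\in\Lambda}$ of countably infinite sets such that $A_\eta\cap A_\zeta$ is finite for $\eta\neq\zeta$. We write $\Omega$ for $\bigcup_\eta A_\eta$, and we suppose each $A_\eta$ to come with an injective enumeration $\{\lambda(\eta,k)\mid k\in\omega\}$. The family is \emph{connected} if the graph on $\Lambda$ joining indices of intersecting sets is connected.

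\begin{lem}\label{refinement}
The following conditions on an almost disjoint family are equivalent.
\begin{enumerate}
\item[(a)] There are pairwise disjoint infinite sets $K_\eta\subseteq A_\eta$ $(\eta\in\Lambda)$.
\item[(b)] There are countable sets $F(\lambda)\subseteq\Lambda$ $(\lambda\in\Omega)$ such that each $\eta$ belongs to $F(\lambda)$ for infinitely many $\lambda\in A_\eta$.
\item[(c)] There is a well-ordering $\prec$ of $\Lambda$ such that $A_\eta\setminus\bigcup_{\zeta\prec\eta}A_\zeta$ is infinite for every $\eta$.
\end{enumerate}
\end{lem}

We call $\A$ \emph{refinable} if these conditions hold.

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) via $F(\lambda)=\{\eta\mid\lambda\in K_\eta\}$.

Assume (b). Call $\Lambda'\subseteq\Lambda$ \emph{closed} if $F(\lambda)\subseteq\Lambda'$ whenever $\zeta\in\Lambda'$ and $\lambda\in A_\zeta$. Unions of closed sets are closed, and every index lies in a countable closed set. Hence $\Lambda$ is the union of a continuous increasing chain of closed sets $\Lambda_\alpha$, with $\Lambda_0=\varnothing$ and each $\Lambda_{\alpha+1}\setminus\Lambda_\alpha$ countable. Order each of these differences in type at most $\omega$, and concatenate the orderings.

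Let $\eta\in\Lambda_{\alpha+1}\setminus\Lambda_\alpha$. As $\Lambda_\alpha$ is closed, the infinite set $\{\lambda\in A_\eta\mid\eta\in F(\lambda)\}$ is disjoint from $A_\zeta$ for all $\zeta\in\Lambda_\alpha$. Only finitely many other $\zeta$ precede $\eta$, and for each of them $A_\zeta\cap A_\eta$ is finite. This proves (c).
\end{proof}

For $i<n$, an \emph{$i$-line} in $X^n$ is a set obtained by fixing all coordinates but the $i^{\mathrm{th}}$, which is left free.

\begin{thm}[\cite{Sie,Kur}]\label{kuratowski}
Let $n\geq 1$. Then $|X|<\aleph_n$ if and only if $X^n$ is the union of sets $E_0,\dots,E_{n-1}$ such that each $E_i$ meets every $i$-line in a countable set.
\end{thm}

\section{Self-embeddings of a strip}\label{strips}

\subsection{Iterated twists}\label{twists}

Begin with the strip $(0,\infty)\times(-1,1)$ and modify it, identically for each $k\in\omega$, near the point $(k+\frac12,0)$. Deleting these points gives the \emph{punctured strip}. Replacing the disc of radius $\frac18$ about each of them by a handle gives the \emph{strip with handles}. Let $N$ be either of these orientable surfaces.

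For an interval $I$ with integer endpoints, write $N_I$ for the part of $N$ lying over $I$, and let $Q_k=N_{(k,k+1)}$. Translation identifies each $Q_k$ with $Q_0$.

Fix a homeomorphism $\sigma_0$ of $N$ with compact support in $N_{(0,2)}$. Let $\sigma_k$ be its translate, supported in $N_{(k,k+2)}$, and put
\[
\Phi_{-1}=\mathrm{id},\qquad \Phi_k=\sigma_0\circ\sigma_1\circ\dots\circ\sigma_k .
\]
If $j\geq k$ then $\Phi_j$ and $\Phi_k$ agree on $N_{(0,k+1]}$. Hence there is a map $\Phi:N\to N$ which agrees with $\Phi_k$ on $N_{(0,k+1]}$ for every $k$.

\begin{lem}\label{embedding}
The map $\Phi$ is an orientation-preserving open embedding. If $\Phi(v_j)$ converges to a point outside $\Phi(N)$, then each $N_{(0,k]}$ contains $v_j$ for only finitely many $j$.
\end{lem}

\begin{proof}
The first assertion holds because $\Phi$ agrees with an orientation-preserving homeomorphism of $N$ on each member of an increasing open cover. For the second, observe that $\Phi(N_{(0,k]})=\Phi_k(N_{(0,k]})$ is closed in $N$.
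\end{proof}

For small $\varepsilon>0$, the band $W=(0,\infty)\times(-1,-1+\varepsilon)$ is fixed pointwise by every $\sigma_k$. This band is simply connected, and we use it as the basepoint of $N$, and $W\cap Q_k$ as that of both $Q_k$ and $\Phi(Q_k)$. Then $\pi_1(N)$ is the free product of the groups $G_k=\pi_1(Q_k)$. The automorphism $(\sigma_k)_*$ preserves $G_k*G_{k+1}$ and is the identity on the other factors. Two consequences will be used in both cases below:
\begin{align}
&(\Phi_{k-1})_*=(\Phi_k)_*\circ(\sigma_k)_*^{-1},\label{step}\\
&(\Phi_{k-1})_*\text{ maps }G_0*\dots*G_k\text{ onto itself, and agrees with }\Phi_*\text{ on }G_j\text{ for }j<k.\label{onto}
\end{align}

Informally, each twist leaves part of the topology it encounters behind in $\Phi(Q_k)$ and hands the remainder to the next twist. The remainder is never used up, and so $\Phi$ fails to be surjective.

\subsection{The case of punctures}\label{punctured}

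Let $N$ be the punctured strip, and let $a_k$ be the clockwise generator of $G_k$. Take for $\sigma_0$ a Dehn twist about a curve surrounding the first two punctures, in the direction for which $(\sigma_0)_*^{-1}$ acts on $G_0*G_1$ by $g\mapsto(a_0a_1)^{-1}g(a_0a_1)$. Thus
\[
(\sigma_k)_*^{-1}(a_k)=a_{k+1}^{-1}a_ka_{k+1}.
\]
Put $x_k=\Phi_*(a_k)=(\Phi_k)_*(a_k)$ and $p_k=(\Phi_{k-1})_*(a_k)$.

\begin{lem}\label{punctureformula}
The elements $p_k$ $(k\in\omega)$ form a basis of the free group $\pi_1(N)$, and
\[
x_k=p_{k+1}\,p_k\,p_{k+1}^{-1}.
\]
\end{lem}

\begin{proof}
Evaluating (\ref{step}) at $a_k$ gives $p_k=p_{k+1}^{-1}x_kp_{k+1}$, which is the formula. By (\ref{onto}), the group $G_0*\dots*G_k$ is generated by $x_0,\dots,x_{k-1},p_k$, and hence by its elements $p_0,\dots,p_k$. Any $k+1$ generators of a free group of rank $k+1$ form a basis. As $k$ is arbitrary, the lemma follows.
\end{proof}

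\subsection{The case of handles}\label{handles}

Now let $N$ be the strip with handles. Choose a basis $a_0,b_0$ of $G_0$ such that $[a_0,b_0]$ is the clockwise loop around the perimeter of $Q_0$, and let $a_k,b_k$ be its translates. Temporarily write $a,b,c,d$ for $a_0,b_0,a_1,b_1$. With $\gamma=b^{-1}c$, the loop around the perimeter of $N_{(0,2)}$ is
\[
w=[a,b][c,d]=(aba^{-1})\cdot\gamma\cdot(dc^{-1}d^{-1}).
\]
Define endomorphisms of $G_0*G_1$ by
\begin{align*}
\theta_1&:\ (a,b,c,d)\mapsto(a\gamma,\ \gamma^{-1}b\gamma,\ \gamma^{-1}c\gamma,\ d\gamma),\\
\theta_2&:\ (a,b,c,d)\mapsto(a,\ b,\ cdc,\ dc).
\end{align*}
The map $\theta_1$ fixes each of the three displayed factors of $w$; replacing $\gamma$ by $\gamma^{-1}$ in its definition gives its inverse. The map $\theta_2$ is a product of two Nielsen moves, and it fixes $w$ because $[cdc,dc]=[c,dc]=[c,d]$.

By Fact \ref{dnb}, applied to $N_{(0,2)}$ with its perimeter adjoined, we may therefore choose $\sigma_0$ so that $(\sigma_0)_*^{-1}=\theta_2\circ\theta_1$ on $G_0*G_1$. Since $\gamma^{-1}b\gamma=c^{-1}bc$, we obtain
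\begin{equation}\label{theta}
(\sigma_0)_*^{-1}(a)=ab^{-1}(cdc),\qquad(\sigma_0)_*^{-1}(b)=(cdc)^{-1}\,b\,(cdc).
\end{equation}
Put
\[
x_k=\Phi_*(a_k),\quad y_k=\Phi_*(b_k),\quad p_k=(\Phi_{k-1})_*(a_k),\quad q_k=(\Phi_{k-1})_*(b_k),\quad z_k=p_kq_kp_k.
\]

\begin{lem}\label{handleformula}
The elements $p_k,q_k$ $(k\in\omega)$ form a basis of the free group $\pi_1(N)$, and
\begin{equation}\label{forxy}
x_k=p_k\,q_k\,z_{k+1}^{-1},\qquad y_k=z_{k+1}\,q_k\,z_{k+1}^{-1}.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{step}) and (\ref{theta}),
\begin{equation}\label{forpq}
p_k=x_k\,y_k^{-1}\,z_{k+1},\qquad q_k=z_{k+1}^{-1}\,y_k\,z_{k+1}.
\end{equation}
In any group, this pair of equations is equivalent to the pair (\ref{forxy}). By (\ref{onto}) and (\ref{forxy}), the $2k+2$ elements $p_j,q_j$ $(j\leq k)$ generate $G_0*\dots*G_k$. This group is free of rank $2k+2$, so they form a basis of it.
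\end{proof}

Two features of these relations will matter. They can be solved either for $x_k,y_k$ or for $p_k,q_k$; this will produce bases. On the other hand, if all $x_k$ and $y_k$ are set equal to $1$, they reduce to $q_k=1$ and $p_k=p_{k+1}^2$; this will obstruct bases.

\section{A planar surface}\label{planar}

In this section $N$ is the punctured strip and $\Phi$ is as in Section \ref{punctured}. Let
\[
B=\big((0,\infty)\times\R\big)\setminus\{(k+\tfrac12,\,3j)\mid k\in\omega,\ j\in\Z\}.
\]
We lay a copy of $N$ along each branch of a binary tree in $B$. For $\eta\in2^\omega$, let $\nu_k(\eta)=\sum_{i<k}\eta(i)2^{k-1-i}$. Let $f_\eta:(0,\infty)\to\R$ vanish on $(0,\frac12]$, take the value $3\nu_k(\eta)$ at $k+\frac12$, and be linear between consecutive half-integers. Then
\[
g_\eta(s,t)=(s,\,t+f_\eta(s))
\]
defines an open embedding $N\to B$, which carries $a_k$ to a loop around the single puncture $(k+\frac12,3\nu_k(\eta))$.

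Let $P$ be the space obtained as in Section \ref{gluing} from $B$ and copies $N_\eta$ of $N$ $(\eta\in2^\omega)$, with $U_\eta=\Phi(N)$ and $e_\eta=g_\eta\circ\Phi^{-1}$.

\begin{thm}\label{planarthm}
The space $P$ is a planar open surface. Its fundamental group is uncountable and has countable abelianization. In particular, $\pi_1(P)$ is not free.
\end{thm}

\begin{proof}
By Lemma \ref{embedding}, the first coordinates of an escaping sequence tend to infinity, so no such sequence converges in $B$. If $\eta$ lexicographically precedes $\zeta$, then $\nu_k(\zeta)\geq\nu_k(\eta)+1$ for all large $k$, and hence $f_\zeta(s)-f_\eta(s)\geq3$ for all large $s$. Thus the first coordinate is bounded on $g_\eta(N)\cap g_\zeta(N)$, and no sequence escapes through both $\eta$ and $\zeta$. By Lemma \ref{hausdorff}, $P$ is Hausdorff. It is evidently connected.

By Lemmas \ref{cylinders} and \ref{punctureformula} and van Kampen's theorem, $\pi_1(P)$ is obtained from $\pi_1(B)$ by adjoining generators $p_{\eta,k}$ and relations
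\begin{equation}\label{planarrelations}
(g_\eta)_*(a_k)=p_{\eta,k+1}\,p_{\eta,k}\,p_{\eta,k+1}^{-1}\qquad(\eta\in2^\omega,\ k\in\omega).
\end{equation}
In the abelianization these read $p_{\eta,k}=(g_\eta)_*(a_k)$. Hence $\Ho_1(B)\to\Ho_1(P)$ is an isomorphism, and $\Ho_1(P)$ is countable.

It follows too that every mod $2$ homology class of degree one is represented in the plane domain $B$. Hence any two closed curves in $P$ have even intersection number. Each compact subset of $P$ lies in the interior of a compact connected bordered subsurface. This subsurface has trivial mod $2$ intersection form, and so is a sphere with holes. Thus $P$ is planar once we know it to be noncompact, and this is implied by the following claim.

\begin{clm}
The group $\pi_1(P)$ is uncountable.
\end{clm}

For $t\in\R$ let $\iota_t$ be the reflection $s\mapsto2t-s$ of the real line, and note that $\iota_u\iota_t\iota_u^{-1}=\iota_{2u-t}$. Choose distinct reals $t_\eta$ $(\eta\in2^\omega)$. Send each element of $\pi_1(B)$ to $\iota_0^m$, where $m$ is the sum of its winding numbers about the punctures, and send $p_{\eta,k}$ to the reflection in $2^{-k}t_\eta$. Both sides of (\ref{planarrelations}) go to $\iota_0$, so this defines a homomorphism on $\pi_1(P)$. It takes distinct values at the elements $p_{\eta,0}$, which proves the claim.

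Finally, a free group with countable abelianization has countable rank, and is therefore countable.
\end{proof}

\section{Surfaces from almost disjoint families}\label{families}

Theorem \ref{planarthm} rests on a comparison of cardinalities, which is too coarse to detect the nonfreeness of an $\aleph_2$-free group. We now give a more flexible construction. From here on, $N$ is the strip with handles and $\Phi$ is as in Section \ref{handles}.

\subsection{The surfaces $M(\A)$}

Let $\A=(A_\eta)_{\eta\in\Lambda}$ be a nonempty connected almost disjoint family with $|\Lambda|\leq2^{\aleph_0}$. We will take one handle for each $\lambda\in\Omega$ and one copy of $N$ for each $\eta\in\Lambda$, and identify the open set $T_k=\Phi(Q_k)$ in the $\eta^{\mathrm{th}}$ copy with the handle of index $\lambda(\eta,k)$. Since many strips may share a handle, we must first arrange that they leave it in different directions.

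Write $Q=Q_0$. The map $(s,t)\mapsto(s,\,t\cdot\min\{1,4s,4-4s\})$, extended by the identity over the handle, identifies $Q$ with the interior of a compact bordered surface $\widehat Q$, namely a hexagon with a handle. A sequence in $Q$ which approaches the left or right side of $Q$ converges in $\widehat Q$ to one of the two \emph{tips} $(0,0)$ and $(1,0)$.

Parametrize $\partial\widehat Q$ as a circle on which the tips are antipodal, and choose distinct angles $\alpha_\eta\in[0,\pi)$ for $\eta\in\Lambda$.\footnote{This is the only use of the hypothesis $|\Lambda|\leq2^{\aleph_0}$.} Using a collar, extend the rotation of $\partial\widehat Q$ through $\alpha_\eta$ to a homeomorphism $h_\eta$ of $\widehat Q$ isotopic to the identity. The images of the pair of tips under the various $h_\eta$ are pairwise disjoint.

\begin{defin}
Let $B=\Omega\times Q$, with $\Omega$ discrete. For $\eta\in\Lambda$ let $N_\eta$ be a copy of $N$, and let $U_\eta$ be the union of the pairwise disjoint open sets $T_k$. Identifying $Q_k$ with $Q$ by translation, put
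\[
e_\eta(\Phi(v))=\big(\lambda(\eta,k),\,h_\eta(v)\big)\qquad(v\in Q_k).
\]
The space obtained from these data as in Section \ref{gluing} is $M(\A)$.
\end{defin}

\begin{lem}
The space $M(\A)$ is an orientable open surface.
\end{lem}

\begin{proof}
We verify the hypotheses of Lemma \ref{hausdorff}. Let $(v_j)$ escape through $\eta$. Passing to a subsequence, we may assume that one of the following holds.

\medskip
\noindent\underline{Case 1}: the $v_j$ lie in pairwise distinct components of $B$. Then $(v_j)$ does not converge in $B$. If it also escapes through $\zeta$, then $A_\eta\cap A_\zeta$ is infinite, so $\zeta=\eta$.

\medskip
\noindent\underline{Case 2}: the $v_j$ all lie in $\{\lambda\}\times Q$, where $\lambda=\lambda(\eta,k)$. Since $\Phi$ agrees on $Q_k$ with the homeomorphism $\Phi_k$ of $N$, the points $\Phi^{-1}e_\eta^{-1}(v_j)$ converge in $N$ to a point on the left or right side of $Q_k$. Hence $(v_j)$ converges in $\{\lambda\}\times\widehat Q$ to the $h_\eta$-image of a tip. It therefore does not converge in $B$. If it also escapes through $\zeta$, then by the same reasoning its limit is the $h_\zeta$-image of a tip, so $\zeta=\eta$.

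\medskip
Thus $M(\A)$ is Hausdorff. It is connected because $\A$ is, and orientable because the gluing maps preserve orientation.

To see that it is not compact, choose a point $v_k\in W\cap Q_k\subseteq T_k$ in one fixed $N_\eta$ for each $k$. No subsequence of $(v_k)$ converges in $N_\eta$ or in $B$, and each other $N_\zeta$ contains only finitely many of its terms. Hence it has no convergent subsequence in the first countable space $M(\A)$.
\end{proof}

\subsection{The groups $\Gamma(\A)$}

\begin{defin}
For any almost disjoint family $\A$, let $\Gamma(\A)$ be the group with generators
\[
x_\lambda,\ y_\lambda\quad(\lambda\in\Omega),\qquad p_{\eta,k},\ q_{\eta,k},\ d_{\eta,k}\quad(\eta\in\Lambda,\ k\in\omega)
\]
and, for each $\eta$ and $k$, the two relations
\begin{equation}\label{relations}
d_{\eta,k}\,x_{\lambda(\eta,k)}\,d_{\eta,k}^{-1}=p_{\eta,k}\,q_{\eta,k}\,z_{\eta,k+1}^{-1},\qquad
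d_{\eta,k}\,y_{\lambda(\eta,k)}\,d_{\eta,k}^{-1}=z_{\eta,k+1}\,q_{\eta,k}\,z_{\eta,k+1}^{-1}.
\end{equation}
Here $z_{\eta,k}$ abbreviates $p_{\eta,k}\,q_{\eta,k}\,p_{\eta,k}$.
\end{defin}

\begin{lem}\label{presentation}
Whenever $M(\A)$ is defined, $\Gamma(\A)$ is the free product of $\pi_1(M(\A))$ and a free group.
\end{lem}

\begin{proof}
The space $Z$ of Lemma \ref{cylinders} is a connected graph of spaces. Its vertex spaces are the $N_\eta$ and the $\{\lambda\}\times Q$, and it has one edge space $T_k$ for each pair $(\eta,k)$. Join a new point by an arc to a basepoint in each vertex space. As $Z$ is path connected, this replaces $\pi_1(Z)\cong\pi_1(M(\A))$ by its free product with a free group.

By van Kampen's theorem, the resulting group is generated by the vertex groups and one letter $d_{\eta,k}$ for each edge, subject to the relations that $d_{\eta,k}$ conjugates one image of the edge group to the other. The image in $\pi_1(N_\eta)$ is given by Lemma \ref{handleformula}. As $h_\eta$ is homotopic to the identity of $Q$, the map into $\pi_1(\{\lambda\}\times Q)$ is the standard identification up to an inner automorphism, which may be absorbed into $d_{\eta,k}$. These are the relations (\ref{relations}).
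\end{proof}

\subsection{A criterion for freeness}

We treat the construction of bases first, and then the obstruction to them.

\begin{lem}\label{basis}
If $\A$ is refinable, then $\Gamma(\A)$ is free.
\end{lem}

\begin{proof}
Fix a well-ordering as in Lemma \ref{refinement}(c), and consider the groups associated to its initial segments. The empty segment gives the trivial group, and at limit stages the group is the direct limit of its predecessors. It therefore suffices to show that adding an index $\eta$ to the set of its predecessors replaces the group by its free product with a free group.

Let $K$ be the infinite set of $k$ for which $\lambda(\eta,k)\notin\bigcup_{\zeta\prec\eta}A_\zeta$. The new generators are $p_{\eta,k},q_{\eta,k},d_{\eta,k}$ for $k\in\omega$, together with $x_{\lambda(\eta,k)},y_{\lambda(\eta,k)}$ for $k\in K$. The new relations are (\ref{relations}) for this $\eta$.

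For $k\in K$, the generators $x_{\lambda(\eta,k)}$ and $y_{\lambda(\eta,k)}$ occur only in the $k^{\mathrm{th}}$ pair of relations, which expresses them in terms of other generators. Delete these generators and relations.

For $k\notin K$, rewrite the $k^{\mathrm{th}}$ pair of relations as in (\ref{forpq}). It then expresses $p_{\eta,k}$ and $q_{\eta,k}$ in terms of old generators, $d_{\eta,k}$, and $p_{\eta,k+1},q_{\eta,k+1}$. Since $K$ is infinite, each maximal interval of $\omega\setminus K$ is finite. Working down from the top of each such interval, we eliminate all $p_{\eta,k},q_{\eta,k}$ with $k\notin K$, along with all remaining new relations.

What is left is the free product of the old group and the free group on the generators $d_{\eta,k}$ $(k\in\omega)$ and $p_{\eta,k},q_{\eta,k}$ $(k\in K)$.
\end{proof}

In the abelianization of $\Gamma(\A)$, the second relation of (\ref{relations}) reads $q_{\eta,k}=y_{\lambda(\eta,k)}$. Using it to eliminate the $q_{\eta,k}$, we find that
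\[
\Gamma(\A)^{\mathrm{ab}}=L/R,
\]
where $L$ is the free abelian group on the $x_\lambda$, $y_\lambda$, $p_{\eta,k}$, and $d_{\eta,k}$, and $R$ is generated by the elements
\begin{equation}\label{rho}
\rho_{\eta,k}=p_{\eta,k}-2p_{\eta,k+1}-x_{\lambda(\eta,k)}+y_{\lambda(\eta,k)}-y_{\lambda(\eta,k+1)}.
\end{equation}
These elements form a basis of $R$: if $k$ is least such that $\rho_{\eta,k}$ occurs in a given linear combination, then $p_{\eta,k}$ occurs in its value. By Lemma \ref{presentation}, $L/R$ is the direct sum of $\Ho_1(M(\A))$ and a free abelian group whenever $M(\A)$ is defined.

\begin{lem}\label{obstruction}
If $\Gamma(\A)^{\mathrm{ab}}$ is free abelian, then $\A$ is refinable.
\end{lem}

\begin{proof}
If $L/R$ is free abelian, then there is a homomorphism $r:L\to R$ which is the identity on $R$. Let $F(\lambda)$ be the finite set of those $\eta$ such that some $\rho_{\eta,j}$ occurs in $r(x_\lambda)$ or in $r(y_\lambda)$. We verify Lemma \ref{refinement}(b).

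Suppose instead that $\eta\notin F(\lambda(\eta,k))$ for all $k\geq m$. Let $c_{j,k}$ be the coefficient of $\rho_{\eta,j}$ in $r(p_{\eta,k})$. Applying $r$ to (\ref{rho}) shows that for $k\geq m$,
\[
c_{j,k}-2c_{j,k+1}=\begin{cases}1&\text{if }j=k,\\0&\text{otherwise.}\end{cases}
\]
Fix $j\geq m$. The integer $c_{j,j+1}$ is divisible by every power of $2$, and so is zero. Hence $c_{j,j}=1$, and then $c_{j,m}=2^{j-m}$. Thus infinitely many basis elements occur in $r(p_{\eta,m})$, which is absurd.
\end{proof}

\begin{thm}\label{criterion}
Let $\A$ be a nonempty connected almost disjoint family of size at most $2^{\aleph_0}$. The following are equivalent:
\begin{enumerate}
\item $\pi_1(M(\A))$ is free.
\item $\Ho_1(M(\A))$ is free abelian.
\item $\A$ is refinable.
\end{enumerate}
Moreover, if $\kappa$ is uncountable and every subfamily of $\A$ of size less than $\kappa$ is refinable, then $\pi_1(M(\A))$ is $\kappa$-free.
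\end{thm}

\begin{proof}
That (1) implies (2) is clear. Lemmas \ref{presentation} and \ref{obstruction} show that (2) implies (3). Since subgroups of free groups are free, Lemmas \ref{presentation} and \ref{basis} show that (3) implies (1).

For the last assertion it suffices to show that $\Gamma(\A)$ is $\kappa$-free. For $\Lambda'\subseteq\Lambda$, write $\Gamma_{\Lambda'}$ for the group of the corresponding subfamily. Let $H\leq\Gamma(\A)$ have cardinality at most $\mu$, where $\aleph_0\leq\mu<\kappa$. Choose $\Lambda_0$ of size at most $\mu$ such that the image of $\Gamma_{\Lambda_0}$ contains $H$. Given $\Lambda_j$, choose $\Lambda_{j+1}\supseteq\Lambda_j$ of size at most $\mu$ such that the kernel of $\Gamma_{\Lambda_j}\to\Gamma(\A)$ dies in $\Gamma_{\Lambda_{j+1}}$. This is possible because each element of the kernel is killed by finitely many relations. For $\Lambda'=\bigcup_j\Lambda_j$, the group $\Gamma_{\Lambda'}$ embeds in $\Gamma(\A)$ with image containing $H$, and it is free by Lemma \ref{basis}.
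\end{proof}

\section{The surfaces $M_n$, and cohomology}\label{applications}

\subsection{The threshold $\aleph_n$}

Fix $n\geq1$ and a nonempty $X\subseteq2^\omega$. For $\eta=(\eta_0,\dots,\eta_{n-1})\in X^n$, $i<n$, and $m\in\omega$, let
\[
\lambda(\eta,\,mn+i)=\big(i;\ \eta_0,\dots,\eta_{i-1},\ \eta_i\big|_m,\ \eta_{i+1},\dots,\eta_{n-1}\big).
\]
We call this an element of \emph{type $i$}. It records the $i$-line through $\eta$ together with the first $m$ digits of the position of $\eta$ on that line. Let $\A_n(X)$ be the family of the sets $A_\eta=\{\lambda(\eta,k)\mid k\in\omega\}$ for $\eta\in X^n$.

If $A_\eta$ and $A_\zeta$ share infinitely many elements, then they share infinitely many of one type, and so $\eta=\zeta$. Hence $\A_n(X)$ is almost disjoint. It is connected, since $\lambda(\eta,i)$ depends only on the $i$-line through $\eta$.

\begin{lem}\label{threshold}
The family $\A_n(X)$ is refinable if and only if $|X|<\aleph_n$.
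\end{lem}

\begin{proof}
Suppose that $|X|<\aleph_n$, and take $E_0,\dots,E_{n-1}$ as in Theorem \ref{kuratowski}. For $\lambda$ of type $i$, let $F(\lambda)$ be the intersection of $E_i$ with the line which $\lambda$ records. If $\eta\in E_i$ then $\eta\in F(\lambda)$ for every $\lambda\in A_\eta$ of type $i$. This is Lemma \ref{refinement}(b).

Conversely, let the sets $K_\eta$ be as in Lemma \ref{refinement}(a), and let $E_i$ be the set of $\eta$ for which $K_\eta$ has an element of type $i$. These sets cover $X^n$. Only countably many elements record a given $i$-line, and each belongs to at most one $K_\eta$. Hence $E_i$ meets that line in a countable set, and $|X|<\aleph_n$ by Theorem \ref{kuratowski}.
\end{proof}

\begin{thm}\label{main}
Let $M_n=M(\A_n(2^\omega))$. Then $\pi_1(M_n)$ is $\aleph_n$-free. It is free if and only if $\Ho_1(M_n)$ is free abelian, if and only if $2^{\aleph_0}<\aleph_n$.
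\end{thm}

\begin{proof}
Every subfamily of $\A_n(2^\omega)$ of size less than $\aleph_n$ is contained in some $\A_n(X)$ with $|X|<\aleph_n$. Now apply Lemma \ref{threshold} and Theorem \ref{criterion}.
\end{proof}

By the cardinality bound of Proposition \ref{constraints}, no other surface can do better.

\begin{cor}
Let $n\geq1$. Some open surface has a fundamental group which is $\aleph_n$-free but not free if and only if $2^{\aleph_0}\geq\aleph_n$.\qed
\end{cor}

\subsection{The case of $n=1$}

An open surface $M$ satisfies $\Ho_2(M)=0$, whether or not it is metrizable \cite[Proposition 3.29]{Hat}. Hence $\Ho^2(M)\cong\Ext(\Ho_1(M),\Z)$ by the universal coefficient theorem. In the notation of Section \ref{families}, therefore,
\begin{equation}\label{ext}
\Ho^2(M(\A))\cong\Ext(L/R,\Z).
\end{equation}

\begin{thm}
The group $\Ho^2(M_1)$ is nonzero. Consequently, for every $d\geq2$ there is a connected noncompact orientable Hausdorff $d$-manifold whose $d^{\,\mathrm{th}}$ integral cohomology group is nonzero.
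\end{thm}

\begin{proof}
For the family $\A_1(2^\omega)$ the set $\Omega$ is countable. Hence so is the subgroup $Y$ of $L/R$ generated by the $x_\lambda$ and $y_\lambda$. By (\ref{rho}), the quotient $C=(L/R)/Y$ is the direct sum of a free abelian group and $2^{\aleph_0}$ copies of $\Z[\frac12]$. As $\Ext(\Z[\frac12],\Z)\neq0$, the middle term of the exact sequence
\[
\Hom(Y,\Z)\longrightarrow\Ext(C,\Z)\longrightarrow\Ext(L/R,\Z)
\]
has at least $2^{2^{\aleph_0}}$ elements. The first term has at most $2^{\aleph_0}$ elements, so the last is nonzero, and (\ref{ext}) applies. For $d\geq3$, the group $\Ho^d(M_1\times S^{d-2})$ has $\Ho^2(M_1)$ as a direct summand.
\end{proof}

\subsection{The case of ladder systems}

One might hope that $\Ho^2$ detects every failure of freeness in the homology of an open surface. In view of the universal coefficient theorem, this is an instance of Whitehead's problem, and it has the same answer.

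\begin{thm}
The statement ``every open surface $M$ with $\Ho^2(M)=0$ has free abelian $\Ho_1(M)$'' holds if $V=L$ and fails under $\mathsf{MA}_{\aleph_1}$.
\end{thm}

\begin{proof}
By Shelah's theorem \cite{Sh74,Sh75}, if $V=L$ then every abelian group $A$ with $\Ext(A,\Z)=0$ is free. This gives the first assertion.

For the second, choose for each countable limit ordinal $\delta$ an increasing sequence $(\lambda(\delta,k))_{k\in\omega}$ which begins with $0$ and is cofinal in $\delta$. The ranges of these sequences form a connected almost disjoint family $\A$. It is not refinable, since $\delta\mapsto\min K_\delta$ would otherwise be an injective regressive function on a stationary set. By Theorem \ref{criterion}, $\Ho_1(M(\A))$ is not free abelian.

By (\ref{ext}), it remains to show that every homomorphism $f:R\to\Z$ extends to $L$. Under $\mathsf{MA}_{\aleph_1}$, every coloring of a ladder system on $\omega_1$ by countably many colors can be uniformized; see \cite{DS,EM}. This means that there is a $g:\omega_1\to\Z$ such that for each $\delta$ we have $g(\lambda(\delta,k))=-f(\rho_{\delta,k})$ for all $k$ greater than or equal to some $m_\delta$. Send $x_\lambda$ to $g(\lambda)$. Send all $y_\lambda$, all $d_{\delta,k}$, and all $p_{\delta,k}$ with $k\geq m_\delta$ to $0$. Then $\rho_{\delta,k}$ receives the value $f(\rho_{\delta,k})$ for $k\geq m_\delta$. Since $p_{\delta,k}$ has coefficient $1$ in (\ref{rho}), the values of $p_{\delta,k}$ for $k<m_\delta$ may be chosen, in descending order, so that the same holds for the remaining $k$.
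\end{proof}

\section{Conclusion}\label{conclusion}

We have seen that the fundamental groups of open surfaces form a class strictly larger than that of the free groups of size at most $2^{\aleph_0}$. Proposition \ref{constraints} gives two necessary conditions for membership in this class, and we do not expect them to be sufficient.

\begin{quest}
Which groups of cardinality $\aleph_1$ are fundamental groups of surfaces?
\end{quest}

The planar surface of Section \ref{planar} is organized by a tree. The surfaces $M_n$ are organized by products of $n$ trees, and their handles enter essentially into the proof of nonfreeness.

\begin{quest}
If $2^{\aleph_0}\geq\aleph_2$, must there be a planar surface whose fundamental group is $\aleph_2$-free but not free?
\end{quest}

Above $\aleph_\omega$, the existence of almost free groups is governed by Shelah's theory of transversals \cite{Sh85}. Theorem \ref{criterion} applies at every cardinal up to $2^{\aleph_0}$, but only to families which are almost disjoint.

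\begin{quest}
Suppose that $\kappa\leq2^{\aleph_0}$ is uncountable and that there is a $\kappa$-free abelian group of cardinality $\kappa$ which is not free. Must some such group be the first homology group of a surface?
\end{quest}

Lastly, we have asked nothing of our surfaces beyond the Hausdorff property, whereas much of the theory of nonmetrizable manifolds concerns stronger separation and covering properties \cite{Nyi,Gau}.

\begin{quest}
Is there a normal open surface whose fundamental group is not free?
\end{quest}

\appendix

\section{The Sierpi\'nski--Kuratowski decomposition}

For completeness we recall the classical proof of Theorem \ref{kuratowski}.

\begin{proof}[Proof of Theorem \ref{kuratowski}]
We construct the decompositions by induction on $n$. If $n=1$ and $X$ is countable, take $E_0=X$. Suppose the assertion known for $n$, and let $|X|\leq\aleph_n$. Well-order $X$ so that each segment $X_\xi=\{\xi'\mid\xi'\leq\xi\}$ has size less than $\aleph_n$, and fix a decomposition of each $X_\xi^n$.

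Given $\eta\in X^{n+1}$, let $\xi$ be its largest coordinate, and let $m$ be the first position at which $\xi$ occurs. Deleting that position leaves a tuple in $X_\xi^n$. Choose a piece of the decomposition of $X_\xi^n$ containing this tuple. The piece is associated to one of the remaining positions $i\neq m$ of $\eta$, and we put $\eta$ in $E_i$. For the points of $E_i$ on a fixed $i$-line, the coordinate $\xi$ is one of those fixed by the line, so there are only finitely many possibilities for $(m,\xi)$. Each possibility accounts for only countably many points, as required.

Conversely, suppose that $|X|\geq\aleph_n$, and that each $E_i$ meets every $i$-line in a countable set. Choose $X_i\subseteq X$ of size $\aleph_{i+1}$ for each $i<n$. We select $\eta_i\in X_i$ for $i=n-1,\dots,0$ in turn, so that $E_i$ is disjoint from
\[
X_0\times\dots\times X_{i-1}\times\{\eta_i\}\times\{\eta_{i+1}\}\times\dots\times\{\eta_{n-1}\}.
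\]
At most $\aleph_i$ many $i$-lines are relevant to this choice, and each excludes countably many values, so the choice is possible. The resulting point $\eta$ lies in none of the sets $E_i$.
\end{proof}

\begin{thebibliography}{ZVC80}

\bibitem[AS60]{AS} L. V. Ahlfors and L. Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.

\bibitem[CR53]{CR} E. Calabi and M. Rosenlicht, Complex analytic manifolds without countable base, \emph{Proc. Amer. Math. Soc.} 4 (1953), 335--340.

\bibitem[DS78]{DS} K. J. Devlin and S. Shelah, A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$, \emph{Israel J. Math.} 29 (1978), 239--247.

\bibitem[Ekl75]{Ekl} P. C. Eklof, On the existence of $\kappa$-free abelian groups, \emph{Proc. Amer. Math. Soc.} 47 (1975), 65--72.

\bibitem[EM02]{EM} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, 2002.

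\bibitem[FA48]{FA} R. H. Fox and E. Artin, Some wild cells and spheres in three-dimensional space, \emph{Ann. of Math.} 49 (1948), 979--990.

\bibitem[Gab08]{Gab} A. Gabard, A separable manifold failing to have the homotopy type of a CW-complex, \emph{Arch. Math.} 90 (2008), 267--274.

\bibitem[GG10]{GG} A. Gabard and D. Gauld, Jordan and Schoenflies in non-metrical analysis situs, \emph{New Zealand J. Math.} 40 (2010), 59--66.

\bibitem[Gau14]{Gau} D. Gauld, \emph{Non-metrisable Manifolds}, Springer, 2014.

\bibitem[Gri72]{Gri} P. Griffith, $\aleph_n$-free abelian groups, \emph{Quart. J. Math. Oxford} 23 (1972), 417--425.

\bibitem[Hat02]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Hig51]{Hig} G. Higman, Almost free groups, \emph{Proc. London Math. Soc.} (3) 1 (1951), 284--290.

\bibitem[Hil74]{Hil} P. Hill, New criteria for freeness in abelian groups. II, \emph{Trans. Amer. Math. Soc.} 196 (1974), 191--201.

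\bibitem[Joh31]{Joh} I. Johansson, Topologische Untersuchungen \"uber unverzweigte \"Uberlagerungsfl\"achen, \emph{Skr. Norske Vid.-Akad. Oslo, Mat.-Naturv. Kl.} (1931), no. 1, 1--69.

\bibitem[Kur51]{Kur} C. Kuratowski, Sur une caract\'erisation des alephs, \emph{Fund. Math.} 38 (1951), 14--17.

\bibitem[McC66]{McC} M. C. McCord, Singular homology groups and homotopy groups of finite topological spaces, \emph{Duke Math. J.} 33 (1966), 465--474.

\bibitem[Mek80]{Mek} A. H. Mekler, How to construct almost free groups, \emph{Canad. J. Math.} 32 (1980), 1206--1228.

\bibitem[Nyi84]{Nyi} P. Nyikos, The theory of nonmetrizable manifolds, in \emph{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 633--684.

\bibitem[Rad25]{Rad} T. Rad\'o, \"Uber den Begriff der Riemannschen Fl\"ache, \emph{Acta Sci. Math. (Szeged)} 2 (1925), 101--121.

\bibitem[She74]{Sh74} S. Shelah, Infinite abelian groups, Whitehead problem and some constructions, \emph{Israel J. Math.} 18 (1974), 243--256.

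\bibitem[She75]{Sh75} S. Shelah, A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals, \emph{Israel J. Math.} 21 (1975), 319--349.

\bibitem[She85]{Sh85} S. Shelah, Incompactness in regular cardinals, \emph{Notre Dame J. Formal Logic} 26 (1985), 195--228.

\bibitem[She07]{Sh07} S. Shelah, $\aleph_n$-free abelian group with no non-zero homomorphisms to $\mathbb{Z}$, \emph{Cubo} 9 (2007), 59--79.

\bibitem[Sie51]{Sie} W. Sierpi\'nski, Sur quelques propositions concernant la puissance du continu, \emph{Fund. Math.} 38 (1951), 1--13.

\bibitem[Whi61]{Whi} J. H. C. Whitehead, The immersion of an open 3-manifold in euclidean 3-space, \emph{Proc. London Math. Soc.} (3) 11 (1961), 81--90.

\bibitem[ZVC80]{ZVC} H. Zieschang, E. Vogt, and H.-D. Coldewey, \emph{Surfaces and Planar Discontinuous Groups}, Lecture Notes in Mathematics 835, Springer, 1980.

\end{thebibliography}

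\end{document}
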